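\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\non}{\mathsf{non}}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathbf V}
\newcommand{\E}{\mathbf E}
\newcommand{\p}{\mathcal P}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gd}{\mathfrak d}
\newcommand{\rest}{{\mathord{\restriction}}}
\newcommand{\pair}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of a theorem on adding one random real}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartoszy\'nski, Ros{\l}anowski and Shelah proved that one random real can
raise the covering for measure above the ground model values of both
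$\cov(\N)$ and $\gb$, and they proved the dual statement. We give a short proof
in which their forcing notion is replaced by an explicit continuous function
defined from an eventually different real. The argument also shows that after
adding one random real, $\cov(\N)$ and $\non(\N)$ always equal the ground model
values of $\non(\M)$ and $\cov(\M)$, respectively.
\end{abstract}

\maketitle

\section{Introduction}

Our real line is $2^\omega$ with the usual product measure. Let $\M$ and $\N$
be its meager and null ideals, and let $\N_2$ be the null ideal of the plane
$2^\omega\times2^\omega$. For an ideal $\mathcal J$ on the line,
$\cov(\mathcal J)$ is the least number of sets from $\mathcal J$ covering the
line, and $\non(\mathcal J)$ is the least size of a set outside $\mathcal J$.
As usual, $\gb$ and $\gd$ are the unbounding and dominating numbers.

\begin{definition}[{\cite[3.1]{BRS96}}]\label{def}
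Let $f$ range over Borel maps from $2^\omega$ to $2^\omega$, and $B$ over
non-null Borel subsets of $2^\omega$.
\begin{enumerate}
\item $\cov^\star(\N)$ is the least size of a family
$\mathcal A\subseteq\N_2$ such that
\[\forall f\ \forall B\ \exists H\in\mathcal A\quad
\{x\in B:\pair{x,f(x)}\in H\}\notin\N.\]
\item $\non^\star(\N)$ is the least size of a family $X$ of Borel maps such that
\[\forall H\in\N_2\ \forall B\ \exists f\in X\quad
\{x\in B:\pair{x,f(x)}\notin H\}\notin\N.\]
\end{enumerate}
\end{definition}

These are the values taken by $\cov(\N)$ and $\non(\N)$ after one random real
is added \cite[3.2]{BRS96}. Results of Krawczyk and folklore (see
\cite{Paw86}) give $\cov^\star(\N)\geq\max\{\cov(\N),\gb\}$ and
$\non^\star(\N)\leq\min\{\non(\N),\gd\}$. The main theorem of \cite{BRS96} says
that these bounds need not be attained.

\begin{theorem}[Bartoszy\'nski, Ros{\l}anowski, Shelah
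{\cite[3.9]{BRS96}}]\label{main}
Each of the following is consistent with $\ZFC$:
\begin{enumerate}
\item $\cov^\star(\N)>\max\{\cov(\N),\gb\}$,
\item $\non^\star(\N)<\min\{\non(\N),\gd\}$.
\end{enumerate}
\end{theorem}

Say that $f$ \emph{avoids} $H$ if $\{x:\pair{x,f(x)}\in H\}$ is null. The
original proof constructs a special forcing notion that adds a continuous
function avoiding all ground model null sets. Its conditions carry finitely
many measures on the plane, and they are extended by a probabilistic argument.

The closest later work is \cite{BRS00}, by the same authors. Through several
pages of finite combinatorics it compares $\cov^\star(\N)$ and $\non^\star(\N)$
with invariants of bounded eventually different reals. It also shows that
$\cov^\star(\N)=\non(\M)$ if $\cov^\star(\N)\geq\gd$, and that
$\non^\star(\N)=\cov(\M)$ if $\non^\star(\N)\leq\gb$.

In this paper the function is given by a formula:
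\[h_e(x)(n)=x(e\rest 8^{n+1}),\]
where $e\in\omega^\omega$ and the bits of $x$ are indexed by finite sequences.
Recall that $e$ and $g$ are \emph{eventually different} if $e(i)\neq g(i)$ for
all but finitely many $i$. One application of Bessel's inequality and one of
Fatou's lemma show that $h_e$ avoids a given null set whenever $e$ is
eventually different from a single real determined by that set
(Theorem~\ref{key}). Theorem~\ref{main} then holds in the classical eventually
different models. The standard facts about these models are reproved in
Section~3, so the proof of Theorem~\ref{main} needs only basic measure theory
and forcing.

Theorem~\ref{key} also removes the extra hypotheses from the two equalities of
\cite{BRS00}; we have not seen the unconditional equalities in the literature.
For this application only, we quote the following.

\begin{theorem}[Bartoszy\'nski \cite{Bar87}]\label{char}
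\leavevmode
\begin{enumerate}
\item $\non(\M)$ is the least size of a set $F\subseteq\omega^\omega$ such that
no real is eventually different from all members of $F$.
\item $\cov(\M)$ is the least size of a set $F\subseteq\omega^\omega$ such that
every real is eventually different from some member of $F$.
\end{enumerate}
\end{theorem}

Several ingredients of the proof have earlier sources. Letting a real select
among independent coordinates is an idea used in \cite{BS92} for closed null
sets and in \cite[\S2]{BRS00} for continuous functions. The integrals
$\pair{\varphi,P_n}$ below correspond to the sums controlled by the conditions
in \cite{BRS96}, where the second moment enters through Chebyshev's inequality.
The $P_n$ are Riesz products, and the function $\varphi$ attached to a null set
is a classical device. The diagonalization producing $g_H$ is the one used
in~\cite{Bar87}.

\section{Random reals}

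In this section we work in $\ZFC$. Fix a recursive bijection between $\omega$
and $\omega^{<\omega}$, and use it to regard the first coordinate $x$ of a
point of the plane as a function $x:\omega^{<\omega}\to2$. For
$e\in\omega^\omega$ put
\[e_n=e\rest 8^{n+1}\qquad\text{and}\qquad h_e(x)(n)=x(e_n)\quad(n\in\omega).\]
Each $h_e:2^\omega\to2^\omega$ is continuous.

\begin{theorem}\label{key}
For every $H\in\N_2$ there is $g_H\in\omega^\omega$ such that $h_e$ avoids $H$
whenever $e$ is eventually different from $g_H$.
\end{theorem}

\begin{proof}
Inner products and norms are taken in $L^2$ of the plane. Choose open sets
$U_m\supseteq H$ of measure at most $4^{-m}$ and let
$\varphi=\sum_{m\in\omega}\mathbf 1_{U_m}$. Then
$\|\varphi\|\leq\sum_m2^{-m}=2$.

For $e\in\omega^\omega$ and $n\in\omega$ define
\[P^e_n(x,y)=\prod_{i<n}\bigl(1+(-1)^{x(e_i)+y(i)}\bigr)=
\begin{cases}2^n&\text{if }y\rest n=h_e(x)\rest n,\\
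0&\text{otherwise.}\end{cases}\]
The difference
\[P^e_{n+1}-P^e_n=(-1)^{x(e_n)+y(n)}P^e_n\]
depends on $e$ only through $\sigma=e_n$, so we may call it $\Delta_\sigma$.
Note that $\|\Delta_\sigma\|^2=\|P^e_n\|^2=2^n$.

Distinct sequences $\sigma,\tau$ of length $8^{n+1}$ give orthogonal functions,
because flipping the bit $x(\sigma)$ preserves measure, changes the sign of
$\Delta_\sigma$, and leaves $\Delta_\tau$ unchanged. By Bessel's inequality,
\[\sum_{|\sigma|=8^{n+1}}\pair{\varphi,\Delta_\sigma}^2\leq
2^n\|\varphi\|^2\leq4\cdot2^n.\]
Hence the set
\[S_n=\{\sigma:|\sigma|=8^{n+1}\ \&\ |\pair{\varphi,\Delta_\sigma}|>2^{-n}\}\]
has at most $4\cdot8^n$ elements. We can therefore assign distinct numbers
$i_\sigma\in[8^n,8^{n+1})$ to the sequences $\sigma\in S_n$. Do this for all
$n$, let $g_H(i_\sigma)=\sigma(i_\sigma)$, and let $g_H$ be $0$ elsewhere.

Suppose that $e$ is eventually different from $g_H$. If $e_n\in S_n$, then $e$
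agrees with $g_H$ somewhere in $[8^n,8^{n+1})$. So for all but finitely many
$n$ we have $e_n\notin S_n$, that is,
$|\pair{\varphi,P^e_{n+1}}-\pair{\varphi,P^e_n}|\leq2^{-n}$. Thus the sequence
$\pair{\varphi,P^e_n}$ is bounded.

Let $\varphi_n(x)=\int\varphi(x,y)P^e_n(x,y)\,dy$. This is the average of
$\varphi(x,\cdot)$ over the basic neighborhood $[h_e(x)\rest n]$ of $h_e(x)$.
If $\pair{x,h_e(x)}\in H$, then for every $m$ we have $\varphi\geq m$ on the
open set $\bigcap_{j<m}U_j$, which contains $\pair{x,h_e(x)}$. Hence
$\varphi_n(x)\to\infty$ for every such $x$. But by Fatou's lemma,
\[\int\liminf_n\varphi_n(x)\,dx\leq\liminf_n\,\pair{\varphi,P^e_n}<\infty,\]
so these $x$ form a null set.
\end{proof}

We can now compute both invariants. The next theorem is not needed in
Section~3.

\begin{theorem}\label{zfc}
$\cov^\star(\N)=\non(\M)$ and $\non^\star(\N)=\cov(\M)$.
\end{theorem}

\begin{proof}
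If $\mathcal A\subseteq\N_2$ has size less than $\non(\M)$, then by \ref{char}(1)
some $e$ is eventually different from all $g_H$, $H\in\mathcal A$. The function
$h_e$ avoids every member of $\mathcal A$. Thus $\cov^\star(\N)\geq\non(\M)$.
If $F$ is as in \ref{char}(2), then every $H\in\N_2$ is avoided by some $h_e$
with $e\in F$. Thus $\non^\star(\N)\leq\cov(\M)$.

The reverse inequalities are known \cite[3.8]{BRS00}; here is a direct
argument. Let $\pair{C^n_k:k\in\omega}$ list the clopen subsets of the plane of
measure less than $2^{-n}$. For $g\in\omega^\omega$ let
$H_g=\limsup_nC^n_{g(n)}\in\N_2$. Given a Borel map $f$, Lusin's theorem yields
compact sets $K_n$ of measure greater than $1-2^{-n}$ on which $f$ is
continuous. The graph of $f\rest K_n$ is compact and null, so it is contained
in $C^n_{d_f(n)}$ for some number $d_f(n)$. Almost every $x$ lies in all but
finitely many $K_n$. Consequently, if $g$ agrees with $d_f$ infinitely often,
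then $\pair{x,f(x)}\in H_g$ for almost every $x$.

It follows that $\{H_g:g\in F\}$ satisfies \ref{def}(1) when $F$ is as in
\ref{char}(1). By \ref{char}(2), it also follows that any fewer than $\cov(\M)$
Borel maps have their graphs almost everywhere inside a single $H_g$, so they
do not satisfy \ref{def}(2).
\end{proof}

In particular, the inequality $\cov^\star(\N)<\non(\M)$ is refutable. Its
consistency was announced in \cite[3.11]{BRS96}, and \cite{BRS00} later showed
that the forcing intended for it does not exist.

\section{Eventually different reals}

In this section we deduce Theorem~\ref{main} from Theorem~\ref{key}. Stronger
conditions are larger, and Borel sets from $\V$ are interpreted in extensions
by their codes.

Let $\E$ be Miller's eventually different forcing \cite{Mil81}. A condition is
a pair $(s,A)$ with $s\in\omega^{<\omega}$ and $A\subseteq\omega^\omega$
finite. We put $(t,B)\geq(s,A)$ if $s\subseteq t$, $A\subseteq B$, and
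$t(i)\neq g(i)$ whenever $g\in A$ and $|s|\leq i<|t|$. The first coordinates of
a generic filter form a real $e$ that is eventually different from every member
of $\V\cap\omega^\omega$.

This familiar forcing has all the properties of the one constructed in
\cite[3.3]{BRS96}.

\begin{theorem}\label{forcing}
Let $e$ be the $\E$-generic real over $\V$. Then
\begin{enumerate}
\item $\E$ is $\sigma$-centered,
\item for every $z\in\omega^\omega\cap\V[e]$ there is
$g\in\omega^\omega\cap\V$ with $z(n)\leq g(n)$ for infinitely many $n$,
\item the continuous function $h_e$ avoids every null subset of the plane coded
in $\V$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), finitely many conditions with the same first coordinate have a common
extension. For (3), choose the sets $U_m$ and the real $g_H$ in $\V$. The
numbers $\pair{\varphi,\Delta_\sigma}$ are absolute, so the same $g_H$
satisfies \ref{key} in $\V[e]$. Part (2) is Miller's, and it is a special case
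of \ref{small}(1) below.
\end{proof}

The next two lemmas are standard and are included for completeness. They
combine Miller's compactness argument \cite{Mil81} with the preservation method
of Judah and Shelah \cite{JS90}; see also \cite[Chapter~6]{BJ95}. By a
\emph{test set} we mean either a closed subset of $2^\omega$ or a set of the form
\[F_{g,m}=\{z\in\omega^\omega:\forall n\geq m\ z(n)\geq g(n)\}.\]
All test sets are closed in $\omega^\omega$.

\begin{lemma}\label{good}
Let $\p$ be a finite support iteration of $\E$, and let $\dot z$ be a $\p$-name
for an element of $\omega^\omega$. There is a countable set
$Y(\dot z)\subseteq\omega^\omega$ in $\V$ that meets every test set $F\in\V$
for which some condition forces $\dot z\in F$.
\end{lemma}

\begin{proof}
First let $\p=\E$, and fix $s\in\omega^{<\omega}$. Consider the closed sets
$F\subseteq2^\omega$ for which some $(s,A)$ forces $\dot z\in F$. By
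centeredness they have the finite intersection property, so some
$y_s\in2^\omega$ lies in all of them.

Next fix $k,n\in\omega$. Give $\omega$ the cofinite topology, which makes
$(\omega^\omega)^k$ compact. To each condition $(t,B)$ that decides $\dot z(n)$
and has $t\supseteq s$, attach the open set
\[\{\pair{g_j:j<k}:g_j(i)\neq t(i)\text{ for all }j<k
\text{ and }|s|\leq i<|t|\}.\]
For tuples in this set, $(s,\{g_j:j<k\})$ is compatible with $(t,B)$. By
density these open sets cover $(\omega^\omega)^k$, so finitely many of them do.
Let $y_{s,k}(n)$ be the largest of the corresponding values of $\dot z(n)$.
Then no $(s,A)$ with $|A|=k$ forces $\dot z(n)>y_{s,k}(n)$. Hence, if $(s,A)$
forces $\dot z\in F_{g,m}$, then $y_{s,|A|}\in F_{g,m}$. The reals $y_s$ and
$y_{s,k}$ together form $Y(\dot z)$.

We continue by induction on the length $\delta$ of the iteration. If
$\delta=\alpha+1$, apply the first part in $\V^{\p_\alpha}$, and let $\dot y_j$
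($j\in\omega$) be $\p_\alpha$-names for the members of the resulting countable
set. If $\delta$ is the limit of an increasing sequence
$\pair{\alpha_j:j\in\omega}$, choose in each $\V^{\p_{\alpha_j}}$ an increasing
sequence of conditions in the quotient forcing whose $n$th term decides
$\dot z(n)$, and let $\dot y_j$ name the sequence of decided values.

In both cases, if a condition forces $\dot z$ into a test set $F$, then some
condition forces some $\dot y_j$ into $F$. (In the limit case, the condition
belongs to some $\p_{\alpha_j}$, and $F$ is closed.) So
$Y(\dot z)=\bigcup_jY(\dot y_j)$ works. Finally, if $\delta$ has uncountable
cofinality, then by ccc $\dot z$ is equivalent to a $\p_\alpha$-name for some
$\alpha<\delta$.
\end{proof}

\begin{lemma}\label{small}
Let $\p$ and $\dot z$ be as in \ref{good}.
\begin{enumerate}
\item If $g\in\omega^\omega\cap\V$ is eventually strictly above each member of
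$Y(\dot z)$, then $\Vdash\exists^\infty n\ \dot z(n)<g(n)$.
\item If $\Vdash\dot z\in2^\omega$, and $N\subseteq2^\omega$ is a $G_\delta$
set in $\V$ containing $Y(\dot z)\cap2^\omega$, then $\Vdash\dot z\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise some condition forces $\dot z$ into a set $F_{g,m}$ in case (1), or
into one of the countably many closed sets making up $2^\omega\setminus N$ in
case (2). These test sets are disjoint from $Y(\dot z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the two eventually different models (see \cite{Mil81} and
\cite{BJS93}). Let $\p_\delta$ be the finite support iteration of $\E$ of
length $\delta$, with generic reals $e^\alpha$ for $\alpha<\delta$. In both
cases \ref{key} is applied in the final model.

(1) Force with $\p_{\omega_2}$ over a model of $\CH$. Countable sets are
bounded and null. So by \ref{small}, the $\aleph_1$ ground model reals remain
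unbounded, and the $\aleph_1$ ground model null $G_\delta$ sets cover
$2^\omega$. Thus $\gb=\cov(\N)=\aleph_1$.

If $\mathcal A\subseteq\N_2$ has size at most $\aleph_1$, then the reals $g_H$,
$H\in\mathcal A$, all appear by some stage $\alpha<\omega_2$. Therefore
$h_{e^\alpha}$ avoids every member of $\mathcal A$. Thus
$\cov^\star(\N)\geq\aleph_2$.

(2) Force with $\p_{\omega_1}$ over a model of $\MA+2^{\aleph_0}=\aleph_2$.
Given names $\dot z_\xi$ ($\xi<\omega_1$), the set
$Y=\bigcup_\xi Y(\dot z_\xi)$ has size at most $\aleph_1$. By $\MA$ in $\V$,
the set $Y$ is bounded and $Y\cap2^\omega$ is null. So in \ref{small} a single
$g$ and a single null set $N$ serve for all $\xi$. Thus $\gd\geq\aleph_2$ and
$\non(\N)\geq\aleph_2$.

For every $H\in\N_2$ the real $g_H$ appears by some stage $\alpha<\omega_1$,
and then $h_{e^\alpha}$ avoids $H$. The family
$\{h_{e^\alpha}:\alpha<\omega_1\}$ shows that $\non^\star(\N)\leq\aleph_1$.
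\end{proof}

\end{document}
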